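# A short proof of the Berti–Langella–Silimbani theorem on periodic Klein–Gordon waves on $\mathbb S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Langella and Silimbani constructed arbitrarily many Cantor families of small time-periodic solutions of the completely resonant Klein–Gordon equation on $\mathbb S^3$, for quadratic, cubic and quintic nonlinearities. We give one short proof of all three cases. It uses one linear space-time estimate, one contraction, and the connectedness of an interval. It needs no frequency cutoff, no critical point theorem and no regularity bootstrap. The same proof removes the loss in the amplitude estimate and covers the quartic equation.

## 1. Introduction

Consider the equation

$$(-\partial_t^2+\Delta_{\mathbb S^3}-1)\phi=f(\phi),\qquad f(\phi)=\begin{cases}|\phi|^{p-1}\phi,&p\text{ odd},\\ \phi^p,&p\text{ even}.\end{cases}\tag{1}$$

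All solutions of the linear equation are $2\pi$-periodic in time. We look for solutions of (1) whose frequency lies in

$$\Omega_\gamma=\{\omega\in[\tfrac12,2]:\ |\omega\ell-j|\ge\gamma/\ell\ \text{ for all integers }\ell\ge1,\ j\ge0,\ \ell\ne j\}.$$

For small $\gamma>0$ this set is uncountable and accumulates at $1$ [1]. It is empty for $\gamma>1$, so we assume $\gamma\le1$.

At each time the solutions belong to a fixed symmetry class $\mathcal S\subset L^2(\mathbb S^3)$, which is one of the following.

* **Spherically symmetric functions:** real functions of the distance to a fixed pole.
* **Hopf plane waves** of momentum $\mu\in\mathbb Z^2$, allowed when $p$ is odd: the functions $g(\eta)e^{i\mu\cdot\xi}$ with $g$ real, in the coordinates $(e^{i\xi_1}\sin\eta,\ e^{i\xi_2}\cos\eta)\in\mathbb S^3$.

For small $\varepsilon>0$ put $\omega=\sqrt{1+\varsigma\varepsilon}$, where

$$(\varsigma,q,\delta)=\begin{cases}(+1,\ p-1,\ \varepsilon),&p\text{ odd},\\(-1,\ 2p-2,\ \sqrt\varepsilon),&p\text{ even}.\end{cases}$$

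In both cases $\delta=\varepsilon^{(p-1)/q}$.

### Known results

Chatzikaleas and Smulevici [6] treated $p=3$ in spherical symmetry, and for Hopf waves with certain momenta $\mu_1=\mu_2$. They verified the nondegeneracy condition of Bambusi and Paleari [1]. Berti, Langella and Silimbani avoided that condition and proved the following.

**Theorem A** ([4, Theorems 1.2 and 1.4]). *Take $p\in\{2,5\}$ and spherical symmetry, or $p=3$ and Hopf waves of any momentum. Fix $n\ge1$, $r>\frac12$, $s>\frac32$, and small $\mathtt d,\gamma>0$. For all sufficiently small $\varepsilon$ with $\omega\in\Omega_\gamma$, there are solutions $\phi^{(1)},\dots,\phi^{(n)}$ of (1) and solutions $v^{(1)},\dots,v^{(n)}$ of the linear equation, all even in time and with values in $\mathcal S$, with the following properties.*

*(i) In the norm of $H^r_tH^s_x$ over a period, with $C$ independent of $\varepsilon$ and $\gamma$,*

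$$C^{-1}\varepsilon^{1/q}\le\|v^{(i)}\|\le C\varepsilon^{1/q-\mathtt d},\qquad \|\phi^{(i)}-v^{(i)}(\omega\,\cdot,\cdot)\|=o\big(\|v^{(i)}(\omega\,\cdot,\cdot)\|\big)\quad(\varepsilon\to0).$$

*(ii) The minimal periods of $\phi^{(i)}$ and $v^{(i)}$ are $2\pi/(\omega m_i)$ and $2\pi/m_i$, for positive integers $m_1<\dots<m_n$.*

I know of no proof of Theorem A other than the one in [4]. Later work concerns the spherically symmetric cubic equation. Silimbani [10] obtained much larger sets of frequencies, and Ficek and Maliborski [7] constructed large solutions with computer assistance.

### What is new

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\|\cdot\|_s$ be the norm of $H^s=H^s(\mathbb T\times\mathbb S^3)$.

**Theorem B.** *Let $p\in\{2,3,4,5\}$ and let $\mathcal S$ be as above. There is an infinite set $\mathcal M$ of positive integers, depending only on $p$ and $\mathcal S$, with the following property.*

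*For each $m\in\mathcal M$ and each integer $k\ge4$ there are $a,R,C>0$, and for each $\gamma\in(0,1]$ there is $\varepsilon_0>0$, such that whenever $0<\varepsilon<\varepsilon_0$ and $\omega\in\Omega_\gamma$, equation (1) has a solution*

$$\phi(t,x)=\varepsilon^{1/q}(v+\delta w)(\omega t,x).$$

*Here $v,w\in H^k$ are even in time and take values in $\mathcal S$, the function $v$ solves the linear equation, and*

$$a\le\|v\|_1\le\|v\|_k\le R,\qquad\|w\|_k\le C/\gamma .$$

*Both $v$ and $v+\delta w$ have minimal period $2\pi/m$.*

**Theorem B implies Theorem A.** Take $k\ge\max(4,r+s)$ and the first $n$ elements $m_i$ of $\mathcal M$. For each of them put $\phi^{(i)}=\phi$ and $v^{(i)}=\varepsilon^{1/q}v$. The $H^r_tH^s_x$ norm is at most a constant times $\|\cdot\|_k$. On linear solutions it is at least a constant times $\|\cdot\|_1$. Rescaling time by $\omega\in[\frac12,2]$ changes norms by bounded factors. This gives (i) and (ii). ∎

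Theorem B also gives more than Theorem A:

* One can take $\mathtt d=0$, and the relative error in (i) is $O(\delta/\gamma)$.
* The integers $m_i$ do not depend on $\varepsilon,\gamma,r,s$.
* Quintic Hopf waves and the quartic equation are included. The case $p=4$ is set aside as supercritical in [4, §1.1]. It is accessible because the operator $K_1$ below gains a derivative.

### The simplification

The bifurcation equation is variational in $H^1$, but the reduction to it is performed in a much smoother algebra. In [4] this gap is bridged by splitting the kernel at an $\varepsilon$-dependent frequency and solving two nested contraction problems. An abstract mountain pass theorem is then applied, and regularity is recovered by an iteration. Most of these steps are carried out separately for different $p$.

We work in $H^k$ throughout. The $H^1$-gradient flow of the reduced action has the form $\dot v=T(v)-v$. On $H^1$-bounded sets, the leading part of $T$ grows *sublinearly* in $H^k$. So an orbit cannot leave a large ball of $H^k$ while it stays in a shell $a\le\|v\|_1\le b$. By connectedness some orbit stays in the shell forever, and it accumulates at a solution.

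The individual tools have known sources. The contraction for $\omega\in\Omega_\gamma$ comes from [1]. The variational reduction and the use of $2\pi/m$-periodic subspaces come from Berti and Bolle [2, 3]. The role of Strichartz estimates and the parity cancellation for even $p$ come from [4]. Lemma 1 combines Sogge's eigenfunction bound [11] with Sobolev embedding in time, in the spirit of [5]. Flow-invariant convex sets appear in [8, 9], and the connectedness argument is the simplest case of Ważewski's principle [12]. Everything we need is proved below, apart from textbook facts.

## 2. Notation

All measures on $\mathbb T$ and $\mathbb S^3$ have mass one, and $\langle u,h\rangle=\operatorname{Re}\int u\bar h$.

**Spherical harmonics.** Put $A=1-\Delta_{\mathbb S^3}$ and $Z_j(\theta)=\dfrac{\sin j\theta}{j\sin\theta}$. We use three classical facts.

* The eigenvalues of $A$ are $j^2$, $j\ge1$. Functions in the eigenspace $E_j$ satisfy $e(-x)=(-1)^{j-1}e(x)$.
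* The orthogonal projector $P_j$ onto $E_j$ has kernel $j^2Z_j(\operatorname{dist}(x,y))$.
* Let $M_\theta g(x)$ be the mean of $g$ over the sphere of centre $x$ and radius $\theta$. Then $M_\theta e=Z_j(\theta)e$ for $e\in E_j$.

**Sobolev spaces.** For $u=\sum_{\ell\in\mathbb Z,\,j\ge1}e^{i\ell t}u_{\ell j}(x)$ with $u_{\ell j}\in E_j$, set

$$\|u\|_s^2=\sum\max(|\ell|,j)^{2s}\|u_{\ell j}\|_{L^2}^2 .$$

Since $\mathbb T\times\mathbb S^3$ has dimension four, $H^1\subset L^4$, and $H^s$ is an algebra of continuous functions for $s>2$.

Let $\Pi$ be the projector onto the modes $|\ell|=j$. Its range $V$ consists of the solutions of the linear equation. On $V$, the $H^1$ scalar product is $(v,h)_1=\langle Av,h\rangle$, and $\|\partial_tv\|_s=\|v\|_{s+1}$.

**The linear operator.** Writing $\phi(t,x)=\varepsilon^{1/q}u(\omega t,x)$ turns (1) into

$$L_\omega u=\delta f(u),\qquad L_\omega=-\omega^2\partial_t^2-A.\tag{2}$$

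On $V$ we have $L_\omega=\varsigma\varepsilon A$. Let $K_\omega$ multiply the mode $(\ell,j)$ by $(\omega^2\ell^2-j^2)^{-1}$ if $|\ell|\ne j$, and by $0$ if $|\ell|=j$.

For $\omega\in\Omega_\gamma$ and $|\ell|\neq j$ we have $|\omega^2\ell^2-j^2|\ge\gamma/2$ and $|\ell^2-j^2|\ge|\ell|+j$. Also, the symbols $\omega^2\ell^2-j^2$ and $\ell^2-j^2$ differ by $\varepsilon\ell^2$. Hence

$$\|K_\omega g\|_s\le\frac2\gamma\|g\|_s,\qquad\|K_1g\|_{s+1}\le\|g\|_s,\qquad\|(K_\omega-K_1)g\|_{s-1}\le\frac{2\varepsilon}\gamma\|g\|_s.\tag{3}$$

In particular $K_1:L^2\to L^4$ is bounded.

**Symmetry.** Each $P_j$ commutes with isometries and with complex conjugation, so it preserves $\mathcal S$. For Hopf waves, note that they are characterized by $\phi(\eta,\xi+\beta)=e^{i\mu\cdot\beta}\phi(\eta,\xi)$ and $\phi(\eta,-\xi)=\overline{\phi(\eta,\xi)}$. Since $\mathcal S$ is infinite-dimensional, $E_j\cap\mathcal S\ne\{0\}$ for infinitely many $j$.

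Fix an integer $k\ge4$. Let $X_m$ be the closed real subspace of $H^k$ consisting of the functions that are even and $2\pi/m$-periodic in time and take values in $\mathcal S$. It is preserved by $f$, $\Pi$, $A^{-1}$, $K_\omega$ and $K_1$. Put $V_m=X_m\cap V$, with the $H^k$ topology. The space

$$Y_m=\operatorname{span}_{\mathbb R}\{\cos(jt)\,e(x):\ m\mid j,\ e\in E_j\cap\mathcal S\}$$

is dense in $V_m$ and does not depend on $k$.

## 3. The resonant nonlinearity

**Lemma 1.** *For $6<\rho<\infty$ and $v\in V$, we have $\|v\|_{L^\rho(\mathbb T\times\mathbb S^3)}\le C_\rho\|v\|_{3/2-4/\rho}$.*

*Proof.* Since $|Z_j(\theta)|\le\min\big(1,(j\sin\theta)^{-1}\big)$ and $\rho/2>3$,

$$\int_0^\pi|Z_j(\theta)|^{\rho/2}\sin^2\theta\,d\theta\le Cj^{-3}.$$

So the kernel of $P_j$ has $L^{\rho/2}$ norm at most $Cj^{2-6/\rho}$ in each variable. Young's inequality gives $\|P_jg\|_{L^2}^2=\langle P_jg,g\rangle\le Cj^{2-6/\rho}\|g\|_{L^{\rho'}}^2$. By duality,

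$$\|e\|_{L^\rho}\le Cj^{1-3/\rho}\|e\|_{L^2}\qquad(e\in E_j).$$

Write $v=\sum_{\ell\ne0}e^{i\ell t}v_\ell(x)$ with $v_\ell\in E_{|\ell|}$. Apply the embedding $H^{1/2-1/\rho}(\mathbb T)\subset L^\rho(\mathbb T)$ for each $x$, and then the triangle inequality:

$$\|v\|_{L^\rho}^2\le C\Big\|\sum_\ell|\ell|^{1-2/\rho}|v_\ell|^2\Big\|_{L^{\rho/2}(\mathbb S^3)}\le C\sum_\ell|\ell|^{1-2/\rho}\|v_\ell\|_{L^\rho}^2\le C\sum_\ell|\ell|^{3-8/\rho}\|v_\ell\|_{L^2}^2.\qquad∎$$

We will use $\rho=7,8,10,12$, for which $\frac32-\frac4\rho=\frac{13}{14},\,1,\,\frac{11}{10},\,\frac76$.

For $v\in V_m$ define

$$N(v)=\begin{cases}\Pi f(v),&p\text{ odd},\\-p\,\Pi\big(v^{p-1}K_1(v^p)\big),&p\text{ even},\end{cases}\qquad Q(v)=\langle N(v),v\rangle .$$

These are homogeneous of degrees $q+1$ and $q+2$.

The map $(t,x)\mapsto(t+\pi,-x)$ multiplies the mode $(\ell,j)$ by $(-1)^{\ell+j-1}$. It therefore changes the sign of $v\in V$ and fixes its even powers. Thus

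$$\text{for even }p,\quad v^p\text{ has only modes with }\ell+j\text{ odd, and so }\Pi(v^p)=0.\tag{4}$$

**Lemma 2.** *Let $\kappa=\frac{k-3/2}{k-1}<1$. For $v\in V_m$, with constants independent of $m$:*

*(a) $\|A^{-1}N(v)\|_k\le C_k\|v\|_1^{q+1-\kappa}\|v\|_k^\kappa$;*

*(b) $Q(v)\le Cm^{-1/14}\|v\|_1^{q+2}$;*

*(c) $Q(v)>0$ if $v\ne0$.*

*Proof.* (a) Since $N(v)\in V$, we have $\|A^{-1}N(v)\|_k=\|\partial_t^{k-2}N(v)\|_{L^2}$. Expand by the Leibniz rule. In each term, the $q+1$ factors are replaced by functions $v_i\in V$, each equal to $\partial_t^{\alpha_i}v$ or its conjugate, with $\sum\alpha_i=k-2$. Discard $\Pi$, and use Hölder's inequality and Lemma 1.

For $p=3,5$,

$$\|v_1\cdots v_p\|_{L^2}\le\prod_i\|v_i\|_{L^{10}}\le C\prod_i\|v\|_{1+\alpha_i+1/10}.$$

For $p=2,4$, since $K_1:L^2\to L^4$ is bounded,

$$\begin{aligned}\|v_1\cdots v_{p-1}K_1(v_p\cdots v_{2p-1})\|_{L^2}&\le C\prod_{i<p}\|v_i\|_{L^{12}}\prod_{i\ge p}\|v_i\|_{L^8}\\&\le C\prod_{i<p}\|v\|_{1+\alpha_i+1/6}\prod_{i\ge p}\|v\|_{1+\alpha_i}.\end{aligned}$$

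Now $5\cdot\frac1{10}=3\cdot\frac16=\frac12$. So, after increasing one index if necessary, every term is at most $C\prod_i\|v\|_{1+s_i}$ with $s_i\ge0$ and $\sum s_i=k-\frac32$. Part (a) follows from the interpolation inequality

$$\|v\|_{1+s}\le\|v\|_1^{1-s/(k-1)}\|v\|_k^{s/(k-1)}\qquad(0\le s\le k-1).$$

(b) For odd $p$ we have $Q(v)=\int|v|^{p+1}\le\|v\|_{L^7}^{p+1}$. For even $p$,

$$Q(v)=-p\langle K_1(v^p),v^p\rangle\le C\|v^p\|_{L^{4/3}}\|v^p\|_{L^2}\le C\|v\|_{L^7}^p\|v\|_{L^8}^p.$$

In both cases Lemma 1 gives $Q(v)\le C\|v\|_{13/14}\|v\|_1^{q+1}$. All modes of $v$ have $j\ge m$, so $\|v\|_{13/14}\le m^{-1/14}\|v\|_1$.

(c) This is clear for odd $p$. Let $p$ be even, so that $v$ is real and $g=v^p\ge0$. When $\ell+j$ is odd,

$$\frac12\int_0^\pi e^{-i\ell\theta}Z_j(\theta)\sin\theta\,d\theta=\frac1{2j}\int_0^\pi e^{-i\ell\theta}\sin j\theta\,d\theta=\frac1{j^2-\ell^2}.$$

By (4), comparing modes gives the periodic form of Kirchhoff's formula:

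$$-K_1g(t,\cdot)=\frac12\int_0^\pi M_\theta\big[g(t-\theta,\cdot)\big]\sin\theta\,d\theta .$$

Since $g$ is continuous and nonnegative, the right side is positive wherever $g>0$. Hence $Q(v)=p\langle-K_1g,g\rangle>0$. ∎

## 4. Reduction to the kernel

Fix $m$, $\gamma$ and $R>0$. Put

$$B=\{v\in V_m:\|v\|_k<2R\},\qquad J_0(v)=\frac12\|v\|_1^2-\frac{Q(v)}{q+2}.$$

From now on $\omega\in\Omega_\gamma$, and all $O(\cdot)$ bounds are uniform in $v\in B$ and in small $\varepsilon$.

**Lemma 3.** *For small $\varepsilon$ there are $C^1$ maps $w:B\to X_m\cap\ker\Pi$, $\ T:B\to V_m$ and $J:B\to\mathbb R$ such that:*

*(a) $\|w(v)\|_k\le C/\gamma$ with $C$ independent of $\gamma$, and $v+\delta w(v)$ solves (2) whenever $T(v)=v$;*

*(b) $dJ(v)h=(v-T(v),h)_1$ for all $h\in V_m$;*

*(c) $\|T(v)\|_{k+2}=O(1)$, $\ \|T(v)-A^{-1}N(v)\|_k=O(\delta)$, and $J(v)=J_0(v)+O(\delta)$.*

*Proof.* (a) The map $f$ is a polynomial in $u,\bar u$ on the algebra $H^k$. Let $C=2\sup_{\|u\|_k\le3R}\|f(u)\|_k$. For $v\in B$ consider

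$$w\mapsto K_\omega f(v+\delta w)\qquad\text{on }\{w\in X_m:\|w\|_k\le R/\delta\}.$$

By (3), its values have norm at most $C/\gamma$, and its derivative is $O(\delta)$. For small $\varepsilon$ it is therefore a contraction of this ball into its interior. The fixed point $w(v)$ is $C^1$ in $v$ by the implicit function theorem. It satisfies $\Pi w(v)=0$ and $w(0)=0$.

With $u=v+\delta w(v)$, define

$$T(v)=\frac{\delta}{\varsigma\varepsilon}A^{-1}\Pi f(u),\qquad J(v)=\frac1{\varsigma\varepsilon}\Big(\frac12\langle L_\omega u,u\rangle-\frac\delta{p+1}\langle f(u),u\rangle\Big).$$

Since $L_\omega w=(1-\Pi)f(u)$, we have

$$L_\omega u-\delta f(u)=\varsigma\varepsilon A\big(v-T(v)\big).\tag{5}$$

This proves (a).

(b) By (5), $dJ(v)h=\langle A(v-T(v)),\,h+\delta\,dw(v)h\rangle$. The term $dw(v)h$ is orthogonal to $V$ and drops out.

(c) For odd $p$, we have $AT(v)=\Pi f(v+\delta w)=N(v)+O(\delta)$ in $H^k$.

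For even $p$, use (4) and $w=K_\omega(v^p)+O(\delta)$ to get

$$AT(v)=-\delta^{-1}\Pi\big((v+\delta w)^p-v^p\big)=-p\,\Pi\big(v^{p-1}K_\omega(v^p)\big)+O(\delta)\quad\text{in }H^k.$$

This is $O(1)$ in $H^k$. By (3), replacing $K_\omega$ with $K_1$ changes it by $O(\varepsilon)$ in the algebra $H^{k-1}$.

Since $A^{-1}$ gains two derivatives on $V$, both estimates on $T$ follow. Finally $J(0)=0$, so (b) and the homogeneity of $N$ give

$$J(v)=\int_0^1\big(\lambda v-T(\lambda v),v\big)_1\,d\lambda=J_0(v)+O(\delta).\qquad∎$$

## 5. Proof of Theorem B

**Step 1: the periods and the constants.** Let

$$c_m=\sup\{Q(y):y\in Y_m,\ \|y\|_1\le1\}.$$

By density, $Q(v)\le c_m\|v\|_1^{q+2}$ on $V_m$. By Lemma 2(b), $c_m\to0$. By Lemma 2(c), $c_m>0$ whenever $E_m\cap\mathcal S\neq\{0\}$, hence for infinitely many $m$. Define

$$\mathcal M=\Big\{m:\ c_m>\sup_{m'>m}c_{m'}\Big\}.$$

This set is infinite: for every $m_0$, it contains the last index at which $\max_{m\ge m_0}c_m$ is attained.

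Fix $m\in\mathcal M$ and put $c'=\sup_{m'>m}c_{m'}$. Choose $y\in Y_m$ with $\|y\|_1=1$ and $Q(y)>c'$. Let $\lambda_*=Q(y)^{-1/q}$. Then $c'\lambda_*^q<1$, and

$$\max_{\lambda\ge0}J_0(\lambda y)=J_0(\lambda_*y)=\frac{q}{2(q+2)}\lambda_*^2.\tag{6}$$

Choose $0<a<\lambda_*<b$ with

$$c_ma^q<1,\qquad c'b^q<1.$$

Since $\kappa<1$, we can choose $R>b\|y\|_k$ with $C_kb^{q+1-\kappa}R^\kappa\le R-1$. None of these choices involves $\varepsilon$ or $\gamma$.

Apply Lemma 3 with this $R$, and let $\varepsilon$ be small. Lemmas 2(a) and 3(c) give

$$\|T(v)\|_k\le R\quad\text{on}\quad D=\{v\in V_m:\ a\le\|v\|_1\le b,\ \|v\|_k\le R\}.\tag{7}$$

Lemma 3(c) also gives

$$(T(v)-v,v)_1=Q(v)-\|v\|_1^2+O(\delta)=\frac q2\|v\|_1^2-(q+2)J(v)+O(\delta).\tag{8}$$

**Step 2: how orbits leave $D$.** For $\lambda\in[a,b]$, solve the ordinary differential equation

$$\dot v=T(v)-v,\qquad v(0)=\lambda y\in D,$$

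in the open set $B\subset V_m$. Denote its time variable by $\tau$. The vector field is $C^1$ on $B$ and bounded on the closed set $D$, so an orbit can be continued as long as it stays in $D$. It satisfies

$$v(\tau)=e^{-\tau}\lambda y+\int_0^\tau e^{\sigma-\tau}\,T(v(\sigma))\,d\sigma.\tag{9}$$

If the orbit lies in $D$ on $[0,\tau]$, then (7) and (9) give

$$\|v(\tau)\|_k\le e^{-\tau}b\|y\|_k+(1-e^{-\tau})R<R.$$

So it can leave $D$ only through the inner sphere $\|v\|_1=a$ or the outer sphere $\|v\|_1=b$.

By Lemma 3(b), $\frac{d}{d\tau}J(v)=-\|\dot v\|_1^2$. Hence (6) and Lemma 3(c) give $(q+2)J(v)\le\frac q2\lambda_*^2+O(\delta)$ along the orbit. The left side of (8) equals $\frac12\frac d{d\tau}\|v\|_1^2$. For small $\varepsilon$ we conclude that

$$\begin{aligned}\tfrac12\tfrac d{d\tau}\|v\|_1^2&\le-a^2(1-c_ma^q)+O(\delta)<0&&\text{when }\|v\|_1=a,\\ \tfrac12\tfrac d{d\tau}\|v\|_1^2&\ge\tfrac q2(b^2-\lambda_*^2)-O(\delta)>0&&\text{when }\|v\|_1=b.\end{aligned}$$

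Thus an orbit that touches either sphere crosses it transversally and leaves $D$ at once.

**Step 3: some orbit stays in $D$.** Let $\Lambda_a$ and $\Lambda_b$ be the sets of $\lambda\in[a,b]$ whose orbit first leaves $D$ through the inner and the outer sphere, respectively. They are disjoint, and $a\in\Lambda_a$, $b\in\Lambda_b$.

Both sets are open in $[a,b]$. Indeed, let $\lambda\in\Lambda_a$ and take $\tau_1$ slightly larger than the exit time. Then $\|v(\tau_1)\|_1<a$, while $\|v\|_1<b$ and $\|v\|_k<R$ on $[0,\tau_1]$. These strict inequalities persist for nearby $\lambda$, by continuous dependence on initial data. The argument for $\Lambda_b$ is the same.

Since $[a,b]$ is connected, some $\lambda$ lies in neither set. Its orbit stays in $D$ for all $\tau\ge0$.

**Step 4: the solution.** The function $J$ is bounded on $D$, so this orbit satisfies $\int_0^\infty\|\dot v\|_1^2\,d\tau<\infty$. Choose times $\tau_i$ with $\|T(v(\tau_i))-v(\tau_i)\|_1\to0$.

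By (9), Lemma 3(c) and the smoothness of $y$, the orbit is bounded in $H^{k+2}$. By Rellich's theorem, a subsequence of $v(\tau_i)$ converges in $H^k$ to some $v\in D$, and $T(v)=v$ by continuity.

By Lemma 3(a), $u=v+\delta w(v)$ solves (2) and $\|w(v)\|_k\le C/\gamma$. The required bounds on $v$ hold because $v\in D$.

**Step 5: the minimal period.** A nonzero element of $V$ is not constant in time. So $v$ has minimal period $2\pi/m'$ for some multiple $m'$ of $m$, and $v\in V_{m'}$. If $m'>m$, then $Q(v)\le c'b^q\|v\|_1^2$, and (8) gives

$$0=Q(v)-\|v\|_1^2+O(\delta)\le-a^2(1-c'b^q)+O(\delta).$$

This is impossible for small $\varepsilon$, so $m'=m$.

Finally, $u\in X_m$ is $2\pi/m$-periodic, and every period of $u$ is a period of $\Pi u=v$. Hence $u$ also has minimal period $2\pi/m$. This proves Theorem B. ∎
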